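# A short proof of the Kostochka–Xu–Zhu theorem on (1,3)-colorings of sparse graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostochka, Xu and Zhu proved that a graph is $(1,3)$-colorable if each of its subgraphs $H$ satisfies $9|E(H)|\le 14|V(H)|+5$. We give a short, self-contained proof with the same constants. The main idea is to truncate the vertex weights in the potential function, so that a colored part of the graph can simply be deleted in the induction.

## 1. Introduction

A graph is *$(i,j)$-colorable* if its vertex set can be partitioned into two sets that induce subgraphs of maximum degree at most $i$ and at most $j$. Graphs are finite and simple.

**Theorem 1** (Kostochka, Xu and Zhu [5]). *If $9|E(H)|\le 14|V(H)|+5$ for every subgraph $H$ of $G$, then $G$ is $(1,3)$-colorable.*

In particular, maximum average degree $\operatorname{mad}(G)\le 28/9$ suffices.

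**Previous results.** Borodin and Kostochka [2] found the sharp sparsity condition for $(i,j)$-colorability when $j\ge 2i+2$, a range that just misses $(1,3)$. Their construction gives graphs with no $(1,3)$-coloring whose mad is arbitrarily close to $19/6$. Earlier sufficient conditions for $(1,3)$-colorability were $\operatorname{mad}(G)<26/9$, due to Borodin, Ivanova, Montassier and Raspaud [1], and $2|E(H)|\le 3|V(H)|+2$ for all $H$, due to Kostochka and Xu [4]. The recent partition theorem of Grzesik, Kopfová, Kucheriya, Li and Prorok [3] has a short proof, but here it gives only $\operatorname{mad}(G)<44/15$. To my knowledge, Theorem 1 has the best known ratio, and [5] contains its only previous proof.

**What is new.** The contribution of this paper is a simpler proof of Theorem 1.

In [5], a vertex that tolerates $c_i$ neighbors of its own color $i$ has weight $1+4c_1+3c_2$, and an edge costs $9$. Forbidding color 2 at a vertex, by setting $c_2=-1$, can reduce its weight by $12$. This exceeds the cost of the edge that causes the restriction, which makes partial colorings hard to extend.

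We use the weight $1+4c_1+3\max(c_2,0)$ instead. To compensate, we impose a stricter condition on sets in which every vertex is forbidden color 2. This has two effects.

- One short argument (Step 2) shows that every nonempty proper subset of a minimal counterexample has potential at least $2$. It replaces Sections 3 and 4 of [5], which use auxiliary vertices and ten lemmas to reach the weaker bound $1$.
- The bound $2$ allows both capacities of any vertex to be lowered at once. As a result, two short cases (Step 4) replace the submodularity arguments and case tables of Sections 5 and 6 of [5].

The capacities and numerical constants come from [5]. Our links are the quasi-edges of [5], used here throughout the induction. Step 5 is the closing argument of [4, 5], a variant of Lovász's switching argument [6]. Step 2 follows the pattern of Yancey's gap lemma [7], which builds on [2]. No result from these papers is assumed.

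## 2. A stronger statement

An *instance* $G$ consists of:

- a graph on a vertex set $V$;
- a finite multiset of *links*, each joining two distinct, possibly adjacent, vertices;
- integer *capacities* $c(v)=(c_1(v),c_2(v))$ with $-1\le c_1(v)\le 1$ and $-1\le c_2(v)\le 3$.

Edges and links are both called *connections*.

Under a map $\varphi\colon V\to\{1,2\}$, an edge is *active* if its ends have the same color, and a link is *active* if its ends have different colors. An active edge is *paid for* by both ends. An active link is paid for by one end, which we may choose. The map $\varphi$, with these choices, is a *coloring* if every vertex $v$ pays for at most $c_{\varphi(v)}(v)$ connections. If $v$ pays for fewer, it has a *spare unit*.

Capacity $-1$ thus forbids a color. A vertex with $c_2(v)=-1$ must get color 1 and is called *fixed*.

To *lower* a capacity is to decrease it by 1, unless it is already $-1$. If we find a coloring after lowering $c_i(v)$, and $v$ gets color $i$, then $v$ has a spare unit with respect to its original capacity.

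An edge has *cost* $9$ and a link has *cost* $4$. The *weight* of a vertex and the *potential* of a set $X\subseteq V$ are
$$
w(v)=1+4c_1(v)+3\max(c_2(v),0),\qquad
\rho(X)=\sum_{v\in X}w(v)-\sum_{f\text{ inside }X}\operatorname{cost}(f).
$$
Every weight is at most $14$, and a fixed vertex has weight at most $5$. We use the following bounds throughout.

| Operation | lower $c_1(v)$ | lower $c_2(v)$ | set $c_1(v)=-1$ | set $c_2(v)=-1$ |
|---|---|---|---|---|
| $w(v)$ drops by at most | 4 | 3 | 8 | 9 |

An instance is *sparse* if
$$
\rho(X)\ge-5\ \text{ for all }X\subseteq V,\qquad\text{and}\qquad \rho(X)\ge-2\ \text{ if all vertices of $X$ are fixed.}
$$

**Theorem 2.** *Every sparse instance has a coloring.*

Theorem 1 is the case with no links and all capacities equal to $(1,3)$.

We need two observations.

**Lemma 3.** *An instance in which all potentials are at least $-2$ is sparse, and it remains sparse when $c_2(v)$ is lowered at any one vertex $v$.*

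*Proof.* The first claim is immediate. If $c_2(v)\le0$, lowering it changes no potential. Otherwise, the sets containing $v$ lose $3$, and $v$ does not become fixed. ∎

Let $\varphi$ be a coloring of the induced instance $G[S]$, and let $R=V\setminus S$. The *residual instance* $G'$ is obtained from $G[R]$ as follows. For each connection $vu$ with $v\in S$, $u\in R$ and $\varphi(v)=i$:

- if it is an edge, set $c_i(u)=-1$;
- if it is a link, lower $c_{3-i}(u)$.

We write $c'$, $w'$ and $\rho'$ for the capacities, weights and potentials of $G'$.

**Lemma 4.** *We have $\rho'(T)\ge\rho(S\cup T)-\rho(S)$ for all $T\subseteq R$. Every coloring of $G'$ combines with $\varphi$ into a coloring of $G$, and spare units are preserved.*

*Proof.* Each connection between $S$ and $R$ reduces the weight of its end in $R$ by at most its cost. This gives the inequality. In the combined map, no edge between $S$ and $R$ is active. Each active link between them is paid for by its end in $R$, whose capacity was lowered for this purpose. ∎

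## 3. Proof of Theorem 2

Let $G$ be a counterexample with the smallest total number of vertices and connections. Every smaller sparse instance then has a coloring.

A single vertex has a coloring unless its capacities are $(-1,-1)$. In that case it is fixed and has weight $-3$, so it is not sparse. Hence $|V|\ge2$. By minimality, the connections of $G$ form a connected multigraph on $V$. We write $X+u$ for $X\cup\{u\}$.

### Step 1. Two small configurations

*No vertex $u$ without links has*

*(a) capacities $(1,-1)$ and exactly one edge, or*

*(b) capacities $(1,3)$ and exactly two edges.*

*Proof.* In both cases, $u$ and its edges contribute $-4$ to the potential.

(a) Let $uv$ be the edge. Delete $u$ and lower $c_1(v)$. A set $X\ni v$ now has potential at least the old $\rho(X+u)$, and if $X$ consists of fixed vertices, so does $X+u$. Thus the new instance is sparse. Color it and give $u$ color 1. If $uv$ is active, $v$ has a spare unit for it.

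(b) Let $uv$ and $uv'$ be the edges. Delete $u$ and, unless $v$ and $v'$ are both fixed, add a link $vv'$. A set $X$ containing the new link has a non-fixed vertex, and its potential equals the old $\rho(X+u)\ge-5$. Thus the new instance is sparse. Color it.

If $v$ and $v'$ have the same color, as they must when both are fixed, give $u$ the other color. Otherwise give $u$ the color of the end that pays for the new link. That end pays for its edge to $u$ instead. ∎

### Step 2. The gap

*Every nonempty proper subset of $V$ has potential at least $2$.*

*Proof.* Let $S$ have minimum potential among these sets, put $R=V\setminus S$, and suppose that $\rho(S)\le1$.

If $\rho(S)\le-3$, take any coloring of $G[S]$. By Lemma 4, the residual instance has $\rho'(R)\ge-2$ and $\rho'(T)\ge0$ for $T\subsetneq R$. It therefore has a coloring, and so does $G$, a contradiction. Hence $\rho(S)\ge-2$, and all subsets of $S$ have potential at least $-2$.

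Choose a connection $f=vu$ with $v\in S$ and $u\in R$, taking a link if possible. By Lemma 3, $G[S]$ has a coloring $\varphi$ with $c_2(v)$ lowered. Let $G'$ be the residual instance of $\varphi$ in $G-f$. Lemma 4, applied to $G-f$, gives
$$
\begin{aligned}
\rho'(T)&\ge 0 &&\text{for }T\subsetneq R,\\
\rho'(T)&\ge \operatorname{cost}(f) &&\text{for }u\in T\subsetneq R,\\
\rho'(R)&\ge \operatorname{cost}(f)-6.
\end{aligned}\tag{1}
$$
All these bounds are at least $-2$. So, by Lemma 3, $G'$ has a coloring with $c'_2(u)$ lowered.

We obtain a coloring of $G-f$ in which each of $u$ and $v$ has a spare unit if its color is 2. An active link always has an end of color 2. Hence $f$ can be restored unless it is an edge with both ends of color 1. So $f$ is an edge and $\varphi(v)=1$.

Let $G''$ be obtained from $G'$ by forbidding color 1 at $u$. A coloring of $G''$ would leave $f$ inactive and so give a coloring of $G$. Hence $G''$ is not sparse. But the weight of $u$ has dropped by at most $8$, and $\operatorname{cost}(f)=9$. So, by (1), in $G''$ the set $R$ has potential at least $-5$ and all its proper subsets have nonnegative potential. Therefore every vertex of $R$ is fixed in $G''$, and hence in $G'$.

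In particular, $w'(u)\le5$. Now (1) forces $R=\{u\}$ and $w'(u)\ge3$, so $c'(u)=(1,-1)$. By the choice of $f$, the vertex $u$ has no links. If $f$ is its only edge, then $c(u)=c'(u)$, contrary to Step 1(a). If $u$ has $d\ge2$ edges, then
$$w(u)-9d=\rho(V)-\rho(S)\ge-6.$$
This forces $d=2$ and $w(u)\ge12$, so $c(u)=(1,3)$, contrary to Step 1(b). ∎

### Step 3. No vertex is fixed

*Proof.* Suppose that $u$ is fixed, and take a connection $f=uv$. Delete $f$ and lower $c_1(u)$. If $f$ is an edge, also lower $c_1(v)$.

Sets containing both $u$ and $v$ lose no potential. Every other set loses at most $4$, and so keeps potential at least $-2$ by Step 2. Thus the new instance is sparse and has a coloring. In it, $u$ has color 1 and a spare unit, and so does $v$ if $f$ is an active edge. Hence $f$ can be restored, a contradiction. ∎

### Step 4. All charges are nonpositive

Let $e(v)$ and $\ell(v)$ be the numbers of edges and links at $v$. Define the *charge*
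$$h(v)=1+4c_1(v)+3c_2(v)-\tfrac92e(v)-2\ell(v).$$
By Step 3, the charges sum to $\rho(V)\ge-5$.

*Every vertex $x$ has $h(x)\le0$.*

*Proof.* Suppose not. Omitting the argument $x$, we have
$$\tfrac92e+2\ell<1+4c_1+3c_2.\tag{2}$$
We color $G-x$ and extend the coloring to $x$. Note that each connection at $x$ will be active for exactly one of the two colors of $x$.

*Case $e\le1$.* Choose a connection $f=xv$, taking the edge if there is one. In $G-x$, lower $c_1(v)$. By Step 2, all potentials remain at least $-2$, so by Lemma 3 we can also lower $c_2(v)$ and find a coloring. Whatever its color, $v$ has a spare unit with which to pay for $f$.

Thus $x$ need not pay for $f$ if $f$ is a link. The number $k$ of connections for which $x$ may have to pay is therefore $\ell-1$ if $e=0$, and $\ell+1$ if $e=1$. By (2),
$$2(k+1)\le\tfrac92e+2\ell<1+4c_1+3c_2\le2(c_1+c_2+3).$$
Hence $k\le c_1+c_2+1$. So for some color $i$ of $x$, at most $c_i$ of these $k$ connections are active. Give $x$ that color.

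*Case $e\ge2$.* Now (2) gives $e\le3$, $c_1\ge0$ and $2(e+\ell)+5<2c_2+8$. In particular, $e+\ell\le c_2+1$.

Let $xv_1,\dots,xv_e$ be the edges at $x$. In $G-x$, lower $c_2$ at $v_1,\dots,v_{e-1}$. A set containing at most one of these vertices keeps potential at least $-1$ by Step 2. If a set $X$ contains two of them, then $e=3$ and $X$ loses at most $6$. Its original potential satisfies
$$
\rho(X)\ge
\begin{cases}
\rho(X+x)+18-14\ge6 &\text{if }X+x\ne V,\\
\rho(V)+27-14\ge8 &\text{if }X+x=V.
\end{cases}
$$
So by Lemma 3 we can also lower $c_2(v_e)$ and find a coloring. Every $v_j$ of color 2 then has a spare unit.

Give $x$ color 2 and let it pay for all its active connections. Since $e+\ell\le c_2+1$, this works unless all its connections are active. In that case give $x$ color 1, which makes none of them active.

In both cases $G$ has a coloring, a contradiction. ∎

### Step 5. Coloring $G$

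Choose a map $\varphi\colon V\to\{1,2\}$ that maximizes
$$\Phi=2\sum_{v\in V}c_{\varphi(v)}(v)-2\,\#\{\text{active edges}\}-\#\{\text{active links}\}.$$
Let $a(v)$ and $b(v)$ be the numbers of active edges and active links at $v$, and put
$$s(v)=2c_{\varphi(v)}(v)-2a(v)-b(v).$$
Let $\bar s(v)$ be the value of $s(v)$ after switching the color of $v$ alone. This switch changes $\Phi$ by $\bar s(v)-s(v)$, so $s(v)\ge\bar s(v)$. It also exchanges the active and inactive connections at $v$. Since $c_2(v)\ge0$, we get
$$4s(v)\ge2\bigl(s(v)+\bar s(v)\bigr)=4c_1(v)+4c_2(v)-4e(v)-2\ell(v)\ge h(v)-1.$$

Let $z$ be a vertex of minimum charge. The charges are nonpositive and sum to at least $-5$. Hence $h(z)\ge-5$, and $h(v)>-3$ for all $v\ne z$. As $s$ is integer-valued,
$$s(z)\ge-1\qquad\text{and}\qquad s(v)\ge0\ \text{ for }v\ne z.$$

Orient the active links so that in-degree and out-degree differ by at most 1 at every vertex. To do this, join a new vertex to every $v$ with $b(v)$ odd, and follow an Euler tour in each component. Reversing all links if necessary, we may assume that $z$ has in-degree at most $b(z)/2$.

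Let the head of each active link pay for it. Then $z$ pays for at most $a(z)+b(z)/2$ connections, and any other vertex $v$ pays for at most $a(v)+(b(v)+1)/2$. By the bounds on $s$, every vertex $v$ pays for at most $c_{\varphi(v)}(v)+\frac12$ connections, and hence for at most $c_{\varphi(v)}(v)$.

So $G$ has a coloring. This contradiction proves Theorem 2, and with it Theorem 1. ∎

## 4. Critical graphs

The result is also stated in [5] for *$(1,3)$-critical* graphs: those that are not $(1,3)$-colorable although all their proper subgraphs are. This form follows at once.

**Corollary 5.** *Every $(1,3)$-critical graph $G$ satisfies $14|V(G)|-9|E(G)|\le-6$.*

*Proof.* Regard $G$ as an instance with no links and all capacities $(1,3)$. Let $S$ minimize $\rho$ over all subsets of $V(G)$. By Theorem 2, $\rho(S)\le-6$.

If $S\ne V(G)$, then $G[S]$ has a coloring. By Lemma 4, all potentials in its residual instance are nonnegative. Theorem 2 and Lemma 4 then give a coloring of $G$, a contradiction. Hence $S=V(G)$. ∎

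## References

1. O. V. Borodin, A. O. Ivanova, M. Montassier and A. Raspaud, *$(k,1)$-coloring of sparse graphs*, Discrete Math. 312 (2012), 1128–1135.
2. O. V. Borodin and A. V. Kostochka, *Defective 2-colorings of sparse graphs*, J. Combin. Theory Ser. B 104 (2014), 72–80.
3. A. Grzesik, L. Kopfová, G. Kucheriya, B. Li and M. Prorok, *Proof of the mad conjecture and its coloring applications*, arXiv:2610.04645 (2026).
4. A. Kostochka and J. Xu, *Sparse critical graphs for defective DP-colorings*, arXiv:2306.14295 (2023).
5. A. Kostochka, J. Xu and X. Zhu, *Sparse critical graphs for defective $(1,3)$-coloring*, arXiv:2310.08486 (2023).
6. L. Lovász, *On decomposition of graphs*, Studia Sci. Math. Hungar. 1 (1966), 237–238.
7. M. P. Yancey, *Partition of sparse graphs into two forests with bounded degree*, arXiv:2403.05387 (2024).
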